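\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lia}{\mathfrak{a}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\liep}{\mathfrak{p}}
\newcommand{\lies}{\mathfrak{s}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\sx}{\langle}
\newcommand{\xs}{\rangle}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SO}{\operatorname{SO}}

\begin{document}

\title[Faces of invariant convex sets via Jacobi rotations]
{Faces of invariant convex sets in polar representations via Jacobi rotations}
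\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E46; 52A20}

\begin{abstract}
  Let $\lieg=\liek\oplus\liep$ be a Cartan decomposition and let
  $\lia\subset\liep$ be a maximal abelian subalgebra. Biliotti, Ghigi
  and Heinzner showed that the faces of a $K$-invariant convex body
  $E\subset\liep$ correspond, up to conjugacy, to the faces of
  $E\cap\lia$, and they gave a formula for the correspondence. We give
  a short proof of both statements. It uses a rotation along one
  restricted root and elementary convexity. It needs neither Kostant's
  convexity theorem nor induction along chains of faces, and $E$ need
  not be closed or bounded.
\end{abstract}

\maketitle

Every orbit of a polar representation meets a fixed linear subspace,
so an invariant convex set is determined by its intersection with that
subspace. This note is about recovering the faces of the set from the
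faces of the intersection. As in \cite{BGH}, we work with the models
provided by Dadok's theorem \cite{Dadok}. Thus $G$ is a real
semisimple Lie group with Cartan decomposition
$\lieg=\liek\oplus\liep$, and the corresponding maximal compact
subgroup $K$ acts on $\liep$ by the adjoint representation.

Fix a maximal abelian subalgebra $\lia\subset\liep$. Let
$\pi:\liep\to\lia$ be the orthogonal projection and let
$\NN=\NN_K(\lia)$ be the normalizer of $\lia$ in $K$. Let
$E\subset\liep$ be a $K$-invariant convex set and put $P=E\cap\lia$.
The group $K$ permutes the set $\FF(E)$ of faces of $E$, and $\NN$
permutes the set $\FF(P)$ of faces of $P$. For $\sigma\in\FF(P)$ we
write $\sigma^\perp$ for the space of vectors in $\lia$ orthogonal to
the direction of $\sigma$, and $K^{\sigma^\perp}$ for the subgroup of
$K$ fixing $\sigma^\perp$ pointwise. We prove the following two
theorems. For compact $E$ they are due to Biliotti, Ghigi and Heinzner
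\cite[Theorems 0.1 and 0.2]{BGH}.

\begin{teo}\label{main1}
  For every face $\sigma$ of $P$ the set
  $K^{\sigma^\perp}\cdot\sigma$ equals $E\cap\pi^{-1}(\sigma)$ and is
  a face of $E$. The assignment
  $\sigma\mapsto K^{\sigma^\perp}\cdot\sigma$ induces a bijection
  $\FF(P)/\NN\to\FF(E)/K$.
\end{teo}

\begin{teo}\label{main2}
  A face $\sigma$ is exposed in $P$ if and only if
  $K^{\sigma^\perp}\cdot\sigma$ is exposed in $E$. In particular $E$
  has a non-exposed face exactly when $P$ has one.
\end{teo}

The proof in \cite{BGH} relies on the description of the faces of the
convex hull of an orbit \cite{BGH-polar}, on Kostant's convexity
theorem \cite{Kostant} in the form given by Gichev \cite{Gichev}, on
induction along a maximal chain of faces, and on a splitting of
centralizers into commuting ideals. When $E$ is the convex hull of one
orbit, Kobert and Scheiderer \cite[\S5]{KS} found an easier proof of
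the bijection, based on the map $\sigma\mapsto E\cap\pi^{-1}(\sigma)$.
They use Kostant's theorem and the fact that all faces of such an $E$
are exposed. Shi \cite{Shi} recently extended their method to all
invariant convex bodies, and from sections to fat sections. That proof
uses Mendes' version of Kostant's theorem \cite{Mendes} and two
inductions along maximal chains of faces, passing to a slice
representation at each step. Neither \cite{KS} nor \cite{Shi} proves
that the lifted face is $K^{\sigma^\perp}\cdot\sigma$. For exposed
faces of sets of symmetric matrices there is earlier work of Lewis
\cite{Lewis}.

Our argument is easiest to see for symmetric matrices, where $\pi(y)$
is the diagonal of $y$. If an off-diagonal entry $y_{ij}$ is nonzero,
then rotations in the $(i,j)$-plane move $\pi(y)$ both ways along a
line with direction $e_i-e_j$. If $\pi(y)$ lies in a face $\sigma$,
exposed or not, this forces $e_i-e_j$ to be parallel to $\sigma$, and
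so these rotations fix $\sigma^\perp$. Therefore Jacobi's method
diagonalizes $y$ without leaving the group $K^{\sigma^\perp}$. This
gives the formula for the lifted face (Proposition \ref{key}), and the
bijection follows by looking at one relative interior point of each
face.

The rotations are classical. Wildberger \cite{Wildberger} used them to
prove Kostant's theorem for compact Lie algebras; see also \cite{LRT}
for matrices. The map $\sigma\mapsto E\cap\pi^{-1}(\sigma)$ and the
plan of the injectivity argument are taken from \cite{Kobert,KS,Shi}.
The contribution of this note is Proposition \ref{key} with its direct
proof, which replaces all the tools listed above. From Lie theory we
assume only the basic properties of a Cartan decomposition.

\section{Rotations and the description of the faces}
\label{uno}

We first fix the terminology on convex sets. Let $C$ be a convex set
in a finite-dimensional Euclidean space. Its affine hull $\Aff(C)$ is
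a translate of a linear subspace $\Dir(C)$, the \emph{direction} of
$C$. The interior of $C$ in $\Aff(C)$ is denoted by $\relint C$; it is
nonempty if $C$ is. A \emph{face} of $C$ is a convex subset $F$ that
contains every segment in $C$ whose relative interior meets $F$. We
consider only nonempty faces, since in Theorem \ref{main1} the empty
face would correspond to itself. A face is \emph{exposed} if it is the
set $F_\beta(C)$ of maximum points of $\sx\,\cdot\,,\beta\xs$ on $C$
for some vector $\beta$. We use the following standard facts
\cite[\S6 and \S18]{Rockafellar}.
\begin{itemize}
\item[(C1)] If $F$ is a face of $C$, then $F=C\cap\Aff(F)$.
\item[(C2)] If $F$ and $F'$ are faces of $C$ and $F$ meets
  $\relint F'$, then $F'\subset F$.
\item[(C3)] If $\varphi$ is linear, $\varphi(C)\subset C'$ and $F'$ is
  a face of the convex set $C'$, then $C\cap\varphi^{-1}(F')$ is empty
  or a face of $C$.
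\item[(C4)] A compact convex set is the convex hull of its extreme
  points, that is, of its one-point faces.
\end{itemize}

Let $\theta$ be the Cartan involution and $B$ the Killing form of
$\lieg$. Then $\sx X,Y\xs:=-B(X,\theta Y)$ is a scalar product on
$\lieg$, invariant under $K$ and $\theta$, which agrees with $B$ on
$\liep$. The operators $\ad H$ with $H\in\lia$ are symmetric and
commute. Hence $\lieg$ is the orthogonal sum of the joint eigenspaces
\[
  \lieg_\alpha=\{X\in\lieg:\ [H,X]=\sx\alpha,H\xs X
  \text{ for all }H\in\lia\},\qquad \alpha\in\lia .
\]
The finitely many $\alpha\neq0$ with $\lieg_\alpha\neq0$ are the
\emph{restricted roots}. Since $\lia$ is maximal abelian,
$\lieg_0\cap\liep=\lia$.

For a subspace $\lies\subset\lia$ let $K^\lies$ be the compact group
of elements of $K$ that fix $\lies$ pointwise. If $k\in K^\lies$,
$H\in\lies$ and $y\in\liep$, then $\sx k\cdot y,H\xs=\sx y,H\xs$. In
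other words
\begin{equation}\label{orth}
  \pi(k\cdot y)-\pi(y)\ \perp\ \lies
  \qquad\text{for } k\in K^\lies,\ y\in\liep .
\end{equation}
The symbols $\alpha^\perp$ and $\sigma^\perp=\Dir(\sigma)^\perp$ always
denote orthogonal complements inside $\lia$.

\begin{lemma}\label{rotation}
  Let $y\in\liep\setminus\lia$. Then there is a restricted root
  $\alpha$ such that $\pi(K^{\alpha^\perp}\cdot y)$ contains the
  segment $[\pi(y)-\varepsilon\alpha,\ \pi(y)+\varepsilon\alpha]$ for
  some $\varepsilon>0$.
\end{lemma}

\begin{proof}
  Since $y\notin\lieg_0$, it has a nonzero component $X$ in some
  $\lieg_\alpha$ with $\alpha\neq0$. Put $\xi=X+\theta X\in\liek$. For
  $H\in\lia$ we have $[H,\theta X]=-\theta[H,X]$, so
  \[
    [H,\xi]=\sx\alpha,H\xs\,(X-\theta X).
  \]
  Thus $\exp(t\xi)\in K^{\alpha^\perp}$, and by \eqref{orth} the curve
  $c(t)=\pi(\exp(t\xi)\cdot y)$ stays on the line $\pi(y)+\R\alpha$.
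  Using the invariance of $B$ and $\theta y=-y$ we get
  \[
    \sx c'(0),\alpha\xs=B([\xi,y],\alpha)=B([\alpha,\xi],y)
    =|\alpha|^2\sx X-\theta X,y\xs=2|\alpha|^2|X|^2\neq0 .
  \]
  Hence $c$ covers a neighbourhood of $c(0)=\pi(y)$ in that line.
\end{proof}

Let $E\subset\liep$ be a $K$-invariant convex set. We do not yet know
that $\pi(E)=P$, so we work with faces $\sigma$ of $\pi(E)$. By (C3)
the nonempty set
\[
  E_\sigma:=E\cap\pi^{-1}(\sigma)
\]
is a face of $E$. Clearly $E_\sigma\cap\lia=\sigma\cap E$.

\begin{prop}\label{key}
  If $\sigma$ is a face of $\pi(E)$, then
  $E_\sigma=K^{\sigma^\perp}\cdot(\sigma\cap E)$.
\end{prop}

\begin{proof}
  If $y\in E_\sigma$ and $k\in K^{\sigma^\perp}$, then \eqref{orth}
  and (C1) give $\pi(k\cdot y)\in\pi(E)\cap\Aff(\sigma)=\sigma$. So
  $E_\sigma$ is a union of $K^{\sigma^\perp}$-orbits, and it remains
  to show that each of them meets $\lia$.

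  On such an orbit choose a point $y$ where $|\pi(y)|$ is maximal, and
  suppose that $y\notin\lia$. Lemma \ref{rotation} gives a
  nondegenerate segment
  $I\subset\pi(K^{\alpha^\perp}\cdot y)\subset\pi(E)$, parallel to
  $\alpha$, with midpoint $\pi(y)\in\sigma$. Since $\sigma$ is a face,
  $I\subset\sigma$. Hence $\alpha\in\Dir(\sigma)$, so
  $\sigma^\perp\subset\alpha^\perp$ and
  $K^{\alpha^\perp}\subset K^{\sigma^\perp}$. It follows that
  $I\subset\pi(K^{\sigma^\perp}\cdot y)$. But one of the endpoints of
  $I$ has larger norm than the midpoint, which contradicts the choice
  of $y$.
\end{proof}

The next statement is well known and is usually deduced from Kostant's
theorem \cite{Gichev}. Here it comes from the smallest and the largest
faces in Proposition \ref{key}.

\begin{cor}\label{projection}
  We have $\pi(E)=P$ and $E=K\cdot P$.
\end{cor}

\begin{proof}
  Suppose that $E$ is compact and let $x$ be an extreme point of
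  $\pi(E)$. Since $E_{\{x\}}\neq\emptyset$, the Proposition shows that
  $x\in E$. So $\pi(E)\subset E$ by (C4). For general $E$ and $y\in E$,
  apply this to the convex hull of $K\cdot y$, which is compact and
  contained in $E$, to get $\pi(y)\in E$. Thus $\pi(E)=E\cap\lia=P$.
  The Proposition with $\sigma=P$ now gives $E=K\cdot P$.
\end{proof}

Finally we need a textbook fact \cite[Ch.~VII, \S2]{Helgason}. For
completeness we include the usual proof, by Hunt's maximum argument
\cite{Hunt}.

\begin{lemma}\label{conjugate}
  If $x,x'\in\lia$ are conjugate under $K$, then they are conjugate
  under $\NN$.
\end{lemma}

\begin{proof}
  Take $H\in\lia$ orthogonal to no restricted root, so that the
  centralizer of $H$ in $\liep$ is $\lia$. Choose $w$ maximizing
  $\sx w\cdot H,H\xs$ on the compact set $S=\{w\in K: w\cdot x=x'\}$.
  Both $w\cdot H$ and $H$ commute with $x'$, hence so does
  $\eta=[w\cdot H,H]\in\liek$, and $\exp(t\eta)w\in S$.
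  Differentiating at $t=0$ gives
  $0=B([\eta,w\cdot H],H)=B(\eta,\eta)$, so $\eta=0$ and
  $w\cdot H\in\lia$. Then $\lia$ lies in the centralizer of $w\cdot H$
  in $\liep$, which is $w\cdot\lia$. Thus $w\in\NN$.
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{main1}]
  Let $\sigma$ be a face of $P$. By Corollary \ref{projection} and
  Proposition \ref{key}, the face $E_\sigma$ of $E$ satisfies
  \[
    E_\sigma=K^{\sigma^\perp}\cdot\sigma,\qquad E_\sigma\cap\lia=\sigma .
  \]
  This proves the first assertion. Since $\pi$ commutes with $\NN$, we
  have $E_{w\cdot\sigma}=w\cdot E_\sigma$ for $w\in\NN$, so the map
  $\FF(P)/\NN\to\FF(E)/K$ is well defined. The group
  $K^{\sigma^\perp}$ preserves $\relint E_\sigma$ and moves every
  point of $E_\sigma$ into $\sigma$. Therefore
  \begin{equation}\label{interior}
    \sigma\cap\relint E_\sigma\neq\emptyset .
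  \end{equation}

  \emph{Surjectivity.} Let $F$ be a face of $E$. Since $E=K\cdot P$,
  after replacing $F$ by a conjugate we may assume that $\relint F$
  contains a point $x\in\lia$. By (C3), $\sigma:=F\cap\lia$ is a face
  of $P$. Now $E_\sigma$ meets $\relint F$ at $x$, and $F$, which
  contains $\sigma$, meets $\relint E_\sigma$ by \eqref{interior}. So
  $F=E_\sigma$ by (C2).

  \emph{Injectivity.} Suppose that $k\cdot E_\sigma=E_\tau$ with
  $k\in K$ and $\sigma,\tau\in\FF(P)$. Pick
  $x\in\sigma\cap\relint E_\sigma$. Since
  $E_\tau=K^{\tau^\perp}\cdot\tau$, after multiplying $k$ on the left
  by an element of $K^{\tau^\perp}$ we may assume that
  $k\cdot x\in\tau$. By Lemma \ref{conjugate}, $k\cdot x=w\cdot x$ for
  some $w\in\NN$. This point lies in the relative interior of both
  $k\cdot E_\sigma=E_\tau$ and $w\cdot E_\sigma=E_{w\cdot\sigma}$, so
  these faces coincide by (C2). Intersecting with $\lia$ gives
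  $\tau=w\cdot\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
  If $\sigma=F_\beta(P)$ with $\beta\in\lia$, then
  $E_\sigma=F_\beta(E)$, because $\sx y,\beta\xs=\sx\pi(y),\beta\xs$
  and $\pi(E)=P$. Conversely, let $E_\sigma=F_\beta(E)$ with
  $\beta\in\liep$. The points of $P$ where $\sx\,\cdot\,,\beta\xs$
  attains its maximum over $E$ form the nonempty set
  $E_\sigma\cap\lia=\sigma$. Hence $\sigma=F_{\pi(\beta)}(P)$. The
  last assertion follows from Theorem \ref{main1}, since $K$ maps
  exposed faces to exposed faces.
\end{proof}

\begin{remark}
  We have not used that $K$ is connected. Of the form $B$ we have used
  only that it is symmetric, that it is invariant under $\ad\lieg$,
  $K$ and $\theta$, and that $-B(X,\theta Y)$ is positive definite. So
  the proofs apply without change to the compatible subgroups of
  complex reductive groups considered in \cite{BGH}, with the form $B$
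  constructed in Section 1 of that paper.
\end{remark}

\begin{remark}
  Shi \cite[\S1]{Shi} leaves open whether the formula
  $E_\sigma=K^{\sigma^\perp}\cdot\sigma$ extends to fat sections. It
  does not. Let $\SO(n)$, $n\geq3$, act diagonally on
  $\R^n\oplus\R^n$. The subspace $\R^2\oplus\R^2$ is a fat section
  \cite{Magata}. Let $D^n$ be the closed unit ball, and take
  $E=D^n\times D^n$ and $\sigma=D^2\times\{e_1\}$. Then
  $E_\sigma=D^n\times\{e_1\}$. On the other hand
  $\sigma^\perp=0\oplus\R^2$, and its pointwise stabilizer $\SO(n-2)$
  fixes every point of $\sigma$.
\end{remark}

\end{document}
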